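\documentclass[twocolumn,aps,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\stau}{{\tilde\tau}}
\newcommand{\slep}{{\tilde\ell}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ph}{\hat{\mathbf p}}

\begin{document}
\title{Optimal CP asymmetries in boosted stau decays at the LHC and ILC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the CP asymmetry of the normal tau polarization in stau cascade
decays in the Minimal Supersymmetric Standard Model. It is known to exceed
$70\%$ in the stau rest frame, but it is diluted in the laboratory. We
calculate the dilution exactly, find that it can be arbitrarily strong, and
construct better spin axes. A Lorentz invariant axis, built from the three
lepton momenta of one decay chain and the sparticle masses, retains at least
$3/(2\pi)+3\pi/32\approx77\%$ of the rest frame asymmetry, for all masses and
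all production processes. No observable of these momenta and the tau spin can
guarantee a larger fraction. A second axis improves on the known laboratory
asymmetry at every nonzero boost. A third retains at least
$3\pi/16\approx59\%$, and needs no masses, no tau energy, and no distinction
between the near and the far lepton. For a $495$~GeV stau with velocity $0.9$,
the laboratory asymmetry rises from $25\%$ to $57\%$, or to $46\%$ with the
third axis.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The baryon asymmetry of the universe points to CP violation beyond the
Standard Model. In the Minimal Supersymmetric Standard Model
(MSSM)~\cite{HK}, new phases enter through the gaugino and higgsino mass
parameters and the trilinear scalar couplings. Electric dipole moments
constrain some combinations of them very tightly~\cite{EDM}. To measure an
individual phase, such as that of the stau coupling $A_\tau$, one needs CP-odd
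observables in the decays of the new particles.

Triple products of momenta and spins are suited to this task, since they arise
at tree level. They have been analyzed in squark
decays~\cite{Bartl04,LPWY,DK} and, using the tau spin, in neutralino and
chargino decays~\cite{taupol}. Dreiner, Kittel, Kulkarni and
Marold~\cite{DKKM} considered the chain
\begin{equation}
\stau\to\tau+\tilde\chi^0_i,\quad
\tilde\chi^0_i\to\ell_1+\slep,\quad
\slep\to\ell_2+\tilde\chi^0_1,
\label{chain}
\end{equation}
with $\ell=e,\mu$. They found that the tau polarization along
$\mathbf p_{\ell_1}\times\mathbf p_\tau$ can exceed $70\%$ in the stau rest
frame. That frame is hidden by the escaping $\tilde\chi^0_1$, and they showed
numerically that the asymmetry is much smaller in the laboratory. Their
observable also requires the near lepton $\ell_1$ to be distinguished from the
far lepton $\ell_2$.

This dilution is a general problem~\cite{LPWY}. In stop decays at the LHC,
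only $30$--$40\%$ of the asymmetry was found to survive~\cite{DK}. Two
remedies are known. Epsilon products of four measured momenta are Lorentz
invariant~\cite{DK,trilep}, but in general they do not match the CP-odd term
of the amplitude squared. Mass-shell conditions can be used to reconstruct the
missing momentum~\cite{MRTW,MRT}, but a single chain leaves two solutions. The
method of optimal observables~\cite{opt} prescribes how to weight such
solutions~\cite{NN}, see also the recent work on spin tomography in
Ref.~\cite{Ai}. We use all of these ideas, as well as the ordering of the
leptons by charge~\cite{LPWY}. To our knowledge, it has not been determined how
much of the asymmetry can always be recovered.

We answer this question for the chain~(\ref{chain}). Let $D$ be the ratio of
an asymmetry to the rest frame asymmetry of Ref.~\cite{DKKM}. For the
laboratory observable of that work, $D$ can be arbitrarily small. We show that
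an explicit Lorentz invariant asymmetry satisfies
\begin{equation}
D\;\ge\;\frac{3}{2\pi}+\frac{3\pi}{32}\approx0.772
\label{main}
\end{equation}
for all masses and stau momenta, and that this constant is the best possible
for a single decay chain. We also give an asymmetry that exceeds the one of
Ref.~\cite{DKKM} at every nonzero boost, and one with $D\ge3\pi/16$ whose axis
uses only the directions and charges of the three leptons.

In Section~\ref{sec:form} we define the asymmetries, derive the bounds, and
include the tau decay. In Section~\ref{sec:num} we compare with the benchmark
results of Ref.~\cite{DKKM}. Section~\ref{sec:sum} contains our conclusions.
The kinematics and the phase space integrals are worked out in the Appendices.

\section{Formalism}\label{sec:form}

\subsection{Couplings and tau spin density matrix}

As in Ref.~\cite{DKKM}, we work at tree level, with narrow widths and without
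cuts, and we neglect the lepton masses compared with their energies. We write
$p_{1,2}$ for the momenta of $\ell_{1,2}$, $p_\chi$ and $m_\chi$ for the
momentum and mass of $\tilde\chi^0_i$, $m_0$ for the mass of $\tilde\chi^0_1$,
and
\begin{equation}
R=m_\stau/m_\chi>1,\qquad r=m_\slep/m_\chi<1 .
\end{equation}
Brackets $\langle\dots\rangle$ denote the average over the stau momentum
distribution and over flat phase space, in which each decay in
Eq.~(\ref{chain}) is isotropic.

The stau decay is governed by
\begin{equation}
\mathcal L=g\,\bar\tau(aP_R+bP_L)\tilde\chi^0_i\,\stau+{\rm h.c.}
\end{equation}
The MSSM phases enter the transverse tau polarization through
\begin{equation}
\xi+i\eta=\frac{2ab^*}{|a|^2+|b|^2}.
\end{equation}
We take the tau spin density matrix $\rho$ from Section~II\,C of
Ref.~\cite{DKKM}, and normalize it to $\langle{\rm Tr}\rho\rangle=1$. Its
diagonal elements in the helicity basis depend on the couplings only through
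$|a|$ and $|b|$. Its component along a transverse spin vector $s$, with
$s\cdot p_\tau=0$ and $s^2=-1$, is
\begin{align}
\Sigma(s)={}&\frac{m_\chi}{(p_\chi\cdot p_\tau)(p_\chi\cdot p_1)}
\Big\{\eta\,[p_\stau,p_1,p_\tau,s]\nonumber\\
&+\xi\big[(p_\tau\cdot p_\chi)(s\cdot p_1)
-(p_\tau\cdot p_1)(s\cdot p_\chi)\big]\Big\}.
\label{Sigma}
\end{align}
Here $[\,\cdot,\cdot,\cdot,\cdot\,]$ is the epsilon product with
$\epsilon_{0123}=1$. The prefactor is fixed by the masses. Adding a multiple
of $p_\tau$ to $s$ does not change $\Sigma$, so $s$ can be taken purely spatial
in any frame.

Equation~(\ref{Sigma}) holds for a $\tau^-$ and
$\tilde\chi^0_i\to\ell_1^+\slep_R^-$. It changes sign for the equally frequent
decay into $\ell_1^-\slep_R^+$, and under $\slep_R\to\slep_L$. The $\eta$ term
has the opposite sign in the CP conjugate chain, and the CP asymmetry is half
the difference of the normal polarizations in the two chains. It is therefore
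enough to treat one charge combination.

\subsection{Spin axes and CP asymmetries}

Given a reference four-vector $q$, let $s_q$ be the transverse spin vector that
maximizes $[q,p_1,p_\tau,s]$. For timelike $q$, it points along
$\mathbf p_1\times\mathbf p_\tau$ in the rest frame of $q$. The asymmetry
between tau spins parallel and antiparallel to this axis is
\begin{equation}
\A[q]=\frac{N(\uparrow)-N(\downarrow)}{N(\uparrow)+N(\downarrow)}
=\langle\Sigma(s_q)\rangle .
\end{equation}
The $\xi$ term is odd under a spatial reflection for all axes considered
below. It averages to zero if the stau momentum distribution has a mirror
plane, as at the LHC and ILC, and we drop it.

To evaluate $\A[q]$, we go to the neutralino rest frame, with the tau along
the third axis, and map four-vectors to the plane by
\begin{equation}
z(q)=\frac{q^1+iq^2}{q^0-q^3}.
\end{equation}
We identify complex numbers with transverse vectors, so that
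$z\cdot z'={\rm Re}(\bar zz')$. Then $z(p_\stau)=0$, and $z_j=z(p_j)$ is the
stereographic projection of the direction of $\ell_j$. The density of $z_1$
and the transverse part $v$ of the unit vector $\ph_1$ are
\begin{equation}
f(z_1)=\frac{1}{\pi(1+|z_1|^2)^2},\qquad v=\frac{2z_1}{1+|z_1|^2}.
\end{equation}
By Eq.~(\ref{eps}), the $\eta$ term of $\Sigma$ is
$\eta\,(v\times\ph_\tau)\cdot\mathbf s$, and
$\mathbf s_q=e_q\times\ph_\tau$ with
\begin{equation}
e_q=\frac{z_1-z(q)}{|z_1-z(q)|}.
\end{equation}
Thus $\A[q]=\eta\langle v\cdot e_q\rangle$. The rest frame asymmetry of
Ref.~\cite{DKKM} is $\A_0=\A[p_\stau]=\eta\langle|v|\rangle$, and we obtain
\begin{equation}
\A_0=\frac\pi4\,\eta,\qquad
D[q]\equiv\frac{\A[q]}{\A_0}=\frac4\pi\langle v\cdot e_q\rangle .
\label{Ddef}
\end{equation}

\subsection{Boost dependence of the laboratory asymmetry}

Suppose that $z(q)$ is statistically independent of $z_1$, and that its
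distribution is rotationally symmetric. Since $vf=-\frac12\nabla f$ and
$\nabla\cdot e_q=1/|z_1-z(q)|$, an integration by parts gives
\begin{equation}
D[q]=\frac2\pi\Big\langle\frac1{|z_1-z(q)|}\Big\rangle .
\end{equation}
We insert $1/|z|=\int_0^\pi\dd\varphi\,\delta(z\cdot e^{i\varphi})$. A
Cartesian component $h$ of $z_1$ has the density $\frac12(1+h^2)^{-3/2}$. With
$m(h)$ the corresponding density for $z(q)$, we find
\begin{equation}
D[q]=\int_{-\infty}^\infty\frac{m(h)\,\dd h}{(1+h^2)^{3/2}} .
\label{master}
\end{equation}

The laboratory asymmetry of Ref.~\cite{DKKM} is $\A[u]$, with $u$ the
four-velocity of the laboratory. For a stau of velocity $\beta$, we show in
Appendix~\ref{app:kin} that $z(u)$ is rotationally symmetric and independent
of $z_1$ and $z_2$. For any unit vector $\nu$ and $0\le t<1$, it satisfies
\begin{equation}
{\rm Prob}\{\nu\cdot z(u)>h_t\}=\frac12\Big(1-\frac t\beta\Big)_+,
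\quad h_t=\frac{Rt}{\sqrt{1-t^2}},
\label{tail}
\end{equation}
where $(x)_+=\max(x,0)$. Hence $m\,\dd h=\dd t/(2\beta)$ for $|t|<\beta$, and
\begin{align}
D_{\rm lab}(\beta,R)&=\frac1\beta\int_0^\beta\frac{\dd t}{(1+h_t^2)^{3/2}}
\nonumber\\
&=\frac1\beta\int_0^\beta
\Big[\frac{1-t^2}{1+(R^2-1)t^2}\Big]^{3/2}\dd t .
\label{Dlab}
\end{align}
This decreases with $\beta$ and with $R$. Replacing $1-t^2$ by $1$ gives
\begin{equation}
D_{\rm lab}\le\big[1+(R^2-1)\beta^2\big]^{-1/2}.
\label{labbound}
\end{equation}
At any fixed $\beta>0$, the laboratory asymmetry thus vanishes for
$m_\stau/m_\chi\to\infty$.

\subsection{Asymmetry from the lepton directions}

We now take the far lepton as the reference, $q=p_2$. Exchanging the two
leptons reverses $[p_2,p_1,p_\tau,s]$, and exchanging their charges reverses
$\Sigma$. We can therefore use $[p_{\ell^-},p_{\ell^+},p_\tau,s]$ for all
$\tau^-$ events, without knowing which lepton was emitted first. In any frame,
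the spin axis is
\begin{equation}
\mathbf s_{\rm dir}\propto
\Big(\frac{\ph_{\ell^+}}{1-\ph_{\ell^+}\cdot\ph_\tau}
-\frac{\ph_{\ell^-}}{1-\ph_{\ell^-}\cdot\ph_\tau}\Big)\times\ph_\tau .
\label{sdir}
\end{equation}
It contains no energies and no masses.

The points $z_1$ and $z_2$ are correlated. However, we show in
Appendix~\ref{app:kin} that $z_1-z_2$ is a positive multiple of $z_1-y$, where
\begin{equation}
y/r\ \text{ has the density $f$ and is independent of $z_1$.}
\label{yprop}
\end{equation}
This is the distribution~(\ref{tail}) with $\beta=1$ and $R$ replaced by $r$.
Equation~(\ref{master}) then gives
\begin{align}
D_{\rm dir}(r)&=\int_0^1\Big[\frac{1-t^2}{1-(1-r^2)t^2}\Big]^{3/2}\dd t
\nonumber\\
&=\frac{3\pi}{16}\;{}_2F_1\big(\tfrac12,\tfrac32;3;1-r^2\big)
\;\ge\;\frac{3\pi}{16}.
\label{Ddir}
\end{align}
The result does not depend on the stau momentum, on $m_\stau$, or on $m_0$,
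and it tends to $1$ for $r\to0$. By Eq.~(\ref{labbound}), it exceeds
$D_{\rm lab}$ whenever $(R^2-1)\beta^2\ge1.89$.

\subsection{Asymmetries from the mass-shell conditions}\label{sub:shell}

Let now the masses and the four-momenta $p_\tau$, $p_1$, $p_2$ be known. With
$m_{jk}^2=2p_j\cdot p_k$, the conditions
\begin{gather}
2p_\chi\cdot p_\tau=m_\stau^2-m_\chi^2,\qquad
2p_\chi\cdot p_1=m_\chi^2-m_\slep^2,\nonumber\\
2p_\chi\cdot p_2=m_\slep^2-m_0^2+m_{12}^2
\label{linear}
\end{gather}
fix the projection $p_\parallel$ of $p_\stau=p_\chi+p_\tau$ onto the space
spanned by the three momenta. The condition $p_\chi^2=m_\chi^2$ fixes the
normal component up to its sign. We call the two solutions $p_\stau^\pm$.

Let $\psi$ be the angle between $z_1$ and $z_1-z_2$. The line through $z_1$
and $z_2$ is $\nu\cdot z=d$, with a unit normal $\nu$ and
$d=|z_1||\sin\psi|$. The true solution is mapped to $z=0$, the false one to
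its mirror image $2d\nu$, and $p_\parallel$ to $d\nu$, see
Appendix~\ref{app:kin}.

We need two facts from Appendix~\ref{app:ps}. First, at fixed $|z_1|$ and
$|y|$, the angle $\psi$ is distributed according to
\begin{equation}
|\sin\psi|=\min(x,1)\,|\sin\omega|,\qquad x=|y|/|z_1|,
\label{psi}
\end{equation}
with a uniform angle $\omega$. Second, with the weight $4|v|/\pi$, the
cumulative distribution of $x$ is
\begin{equation}
G(x)=\frac{x^2(x+3r)}{(x+r)^3}.
\label{G}
\end{equation}

\subsubsection{The invariant axis}

We choose $q=p_\parallel$. Only its component along $p_2$ contributes to the
epsilon product. Solving Eqs.~(\ref{linear}) for this component gives
\begin{gather}
[p_\parallel,p_1,p_\tau,s]=\frac{S}{2m_{\tau2}^2m_{12}^2}\,[p_2,p_1,p_\tau,s],\\
\begin{split}
S={}&(m_\stau^2-m_\chi^2)\,m_{12}^2+(m_\chi^2-m_\slep^2)\,m_{\tau2}^2\\
&-(m_\slep^2-m_0^2+m_{12}^2)\,m_{\tau1}^2 .
\end{split}
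\end{gather}
The prescription is thus to reverse the axis~(\ref{sdir}) in the events with
$S<0$. Since $z_1-d\nu$ is the component of $z_1$ along the line, we have
$v\cdot e_q=|v||\cos\psi|$. Equations~(\ref{psi}) and~(\ref{G}) yield
\begin{equation}
D_{\rm inv}(r)=\frac{12r^2}{\pi}\int_0^\infty
\frac{x\,E\big(\min(x,1)\big)}{(x+r)^4}\,\dd x,
\label{Dinv}
\end{equation}
with $E(x)=\int_0^{\pi/2}(1-x^2\sin^2\omega)^{1/2}\dd\omega$. The function $E$
decreases, and $x$ scales with $r$ by Eq.~(\ref{yprop}). Therefore
$D_{\rm inv}$ decreases with $r$. Its value at $r=1$ follows from
Eq.~(\ref{I1}), and we arrive at
\begin{equation}
D_{\rm inv}(r)\ge D_{\rm inv}(1)=\frac3{2\pi}+\frac{3\pi}{32},
\label{invbound}
\end{equation}
which is Eq.~(\ref{main}).

\subsubsection{The slower solution}

For very slow staus, $D_{\rm lab}$ is close to $1$ and exceeds $D_{\rm inv}$.
To improve on it at every boost, we take for $q$ the solution $p_\stau^\pm$
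with the smaller laboratory energy. A similar choice of root is customary in
the reconstruction of leptonic $W$ decays.

By Eq.~(\ref{energy}), the false solution is selected exactly if
$\nu\cdot z(u)>d$. In that case $v\cdot e_q=|v|(1-2\sin^2\psi)$. According to
Eq.~(\ref{tail}), this happens with probability
$(2\beta)^{-1}\int_0^\beta\Theta(h_t-d)\,\dd t$, with $\Theta$ the step
function. Hence
\begin{gather}
1-D_{\rm slow}=\frac1\beta\int_0^\beta L(h_t)\,\dd t,\label{Dslow}\\
L(h)=\frac4\pi\big\langle|v|\sin^2\psi\;\Theta(h-d)\big\rangle .
\end{gather}
Put $\zeta=|z_1|$. Equation~(\ref{psi}) states that $d=d_0|\sin\omega|$ with
$d_0=\min(\zeta,|y|)$. The average of $d^2\,\Theta(h-d)$ over $\omega$ is then
\begin{equation}
\frac2\pi\int_0^{\min(d_0,h)}\frac{t^2\,\dd t}{\sqrt{d_0^2-t^2}}
\le\frac12\min(d_0,h)^2 .
\end{equation}
With the weight $4|v|/\pi$, the density of $\zeta$ is
$16\zeta^2/[\pi(1+\zeta^2)^3]$. Since $\sin^2\psi=d^2/\zeta^2$ and
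$d_0\le\zeta$,
\begin{equation}
L(h)\le B(h)\equiv\frac8\pi\int_0^\infty
\frac{\min(\zeta,h)^2}{(1+\zeta^2)^3}\,\dd\zeta .
\end{equation}
We have $B(0)=0$. Substituting $\zeta=h+t$, we find for $h>0$
\begin{align}
B'(h)&=\frac{16h}\pi\int_h^\infty\frac{\dd\zeta}{(1+\zeta^2)^3}\nonumber\\
&<\frac{16h}\pi\int_0^\infty\frac{\dd t}{(1+h^2+t^2)^3}
=\frac{3h}{(1+h^2)^{5/2}} .
\end{align}
Thus $L(h)<1-(1+h^2)^{-3/2}$. Comparing Eqs.~(\ref{Dslow}) and~(\ref{Dlab}),
we conclude that
\begin{equation}
D_{\rm slow}>D_{\rm lab}\quad\text{for all $\beta>0$ and all masses.}
\label{dominance}
\end{equation}

This asymmetry has a lower bound as well. Equation~(\ref{psi}) gives
$L(h)\le L(\infty)=\int_0^1x\,[1-G(x)]\,\dd x$, which is largest at $r=1$, so
that
\begin{equation}
D_{\rm slow}\ge1-\int_0^1\frac{x(1+3x)}{(1+x)^3}\,\dd x
=\frac{11}4-3\ln2\approx0.67 .
\end{equation}

\subsection{Optimal asymmetry}\label{sub:opt}

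Consider any procedure that assigns to each event a number in $[-1,1]$, using
$p_\tau$, $p_1$, $p_2$ and an arbitrary measurement of the tau spin. Its
asymmetry is the $\eta$-odd part of the mean over all events. The procedure is
described by a momentum dependent matrix
$o_0+\mathbf o\cdot\boldsymbol\sigma$ with $|o_0|+|\mathbf o|\le1$, and only
the transverse part of $\mathbf o$ contributes to the asymmetry.

The $\eta$ term of Eq.~(\ref{Sigma}) is linear in $p_\stau$. At fixed lepton
momenta we may therefore replace $p_\stau$ by its conditional average
$\bar p$, in the spirit of Ref.~\cite{NN}. The two solutions are mirror images
and have equal phase space Jacobians. For a stau spectrum
$W=E_\stau\,\dd\sigma/\dd^3p_\stau$ we thus have
\begin{equation}
\bar p=\frac{W(p_\stau^+)\,p_\stau^++W(p_\stau^-)\,p_\stau^-}
{W(p_\stau^+)+W(p_\stau^-)} .
\end{equation}
By the definition of $s_q$, the best choice at each value of the lepton
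momenta is $\mathbf o=\mathbf s_{\bar p}$. This axis also remains the best one
if events are weighted or rejected according to these momenta. The largest
possible ratio is $D_{\rm opt}=D[\bar p]$, and
\begin{equation}
\max(D_{\rm inv},D_{\rm slow})\le D_{\rm opt}\le1,
\end{equation}
with $D_{\rm slow}$ averaged over the boost distribution.

The upper limit is reached if the stau energy is fixed, as in
$e^+e^-\to\stau_1\stau_1^*$ without initial state radiation. By
Eq.~(\ref{energy}), the false solution then has the wrong energy in almost
every event.

In Appendix~\ref{app:sharp} we show that, for any fixed density of the stau
four-velocity,
\begin{equation}
\lim_{R\to\infty}D_{\rm opt}=D_{\rm inv}(r).
\label{limit}
\end{equation}
Together with Eq.~(\ref{invbound}), this gives
\begin{equation}
\inf_{\rm masses}D_{\rm opt}=\frac3{2\pi}+\frac{3\pi}{32}.
\end{equation}
The constant in Eq.~(\ref{main}) can therefore not be raised, even with full
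knowledge of the production process. That would require information from the
rest of the event.

If the near lepton is not identified, the lower bound~(\ref{Ddir}) still
applies. Appendix~\ref{app:sharp} provides an upper bound for this case, and
we obtain
\begin{equation}
\frac{3\pi}{16}\le\inf_{\rm masses}D_{\rm opt}^{\rm no\ ID}
\le\frac1\pi+\frac{3\pi}{32}.
\label{noID}
\end{equation}
We have not determined the exact value within this interval, which extends
from $0.589$ to $0.613$. Without the identification, the simple
axis~(\ref{sdir}) thus achieves at least $96\%$ of what can be guaranteed with
all masses, the tau energy and the stau spectrum known.

\subsection{Tau decay}

The tau spin is observed through the tau decay~\cite{Tsai}. The
axis~(\ref{sdir}) is convenient for this purpose. Up to corrections of order
$m_\tau$ over the hadron energy, $\ph_\tau$ can be replaced by the direction
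of the hadrons, and the neutrino energy is not needed. We use two analyzers
known from Higgs decays~\cite{BB,BPWW}.

For $\tau^-\to\pi^-\nu$, the pion distribution in the tau rest frame is
proportional to $1+\boldsymbol{\mathcal P}\cdot\ph_\pi$, for a polarization
$\boldsymbol{\mathcal P}$. The sign of $\mathbf p_\pi\cdot\mathbf s_{\rm dir}$
therefore has the asymmetry
\begin{equation}
\A_\pi=\tfrac12D_{\rm dir}\A_0 .
\end{equation}
This sign depends only on the azimuth of the pion around the tau direction,
which is opposite to that of its impact parameter vector.

For $\tau^-\to\rho^-\nu\to\pi^-\pi^0\nu$, the sign of
\begin{equation}
(E_{\pi^-}-E_{\pi^0})\,[p_{\ell^-},p_{\ell^+},p_{\pi^0},p_{\pi^-}]
\label{Orho}
\end{equation}
requires only four measured momenta. Its asymmetry is
$\A_\rho=\alpha_\rho D_{\rm dir}\A_0$, with
\begin{equation}
\alpha_\rho=\frac6\pi\,\frac{\sqrt\kappa}{1+2\kappa}\,
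\frac{1-\kappa^2+2\kappa\ln\kappa}{(1-\kappa)^2},\qquad
\kappa=\frac{m_{\pi\pi}^2}{m_\tau^2},
\label{arho}
\end{equation}
see Appendix~\ref{app:rho}. At the $\rho$ mass, $\alpha_\rho\approx0.31$. The
factors $1/2$ and $\alpha_\rho$ are the same for every transverse axis, so
they cancel in the comparison of different axes.

\section{Numerical results}\label{sec:num}

We use the benchmark of Ref.~\cite{DKKM}, with $m_\chi=190$~GeV and
$m_\slep=155$~GeV, and take the stau masses and the values of $\A_0$ from that
work. The benchmark serves only for comparison, and we do not claim that it
satisfies present LHC limits. The remaining numbers are evaluations of
Eqs.~(\ref{Dlab}), (\ref{Ddir}) and~(\ref{Dinv}). No events have been
simulated.

\subsection{Mass and boost dependence}

\begin{table}[t]
\caption{Magnitudes of the tau polarization asymmetries in percent. The
columns $\A_0$ and $\A_{\rm lab}$ refer to the observable of Ref.~\cite{DKKM}
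in the stau rest frame and in the laboratory.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m_{\stau_1}$ [GeV]&$\beta$&$D_{\rm lab}$&$\A_0$&$\A_{\rm lab}$&
$\A_{\rm dir}$&$\A_{\rm inv}$\\ \hline
194&0.63&0.81&66&53&43&53\\
395&0.9&0.42&72&30&47&57\\
495&0.9&0.35&71&25&46&57\\
998&0.9&0.20&71&14&46&57
\end{tabular}
\end{ruledtabular}
\end{table}

For $r=155/190$ we find $D_{\rm dir}=0.65$ and $D_{\rm inv}=0.80$. The
resulting asymmetries are listed in Table~\ref{tab}.

The first row is the ILC point of Ref.~\cite{DKKM}. Our Eq.~(\ref{Dlab})
reproduces the reduction from $66\%$ to $53\%$ obtained there numerically.
Since the stau energy is fixed, the optimal axis restores the full $66\%$.

In the other rows we set $\beta=0.9$, the peak of the LHC boost distribution
quoted in Ref.~\cite{DKKM}. Only $D_{\rm lab}$ and $\A_{\rm lab}$ depend on
this choice. For $m_{\stau_1}=495$~GeV, $\A_{\rm dir}$ is larger in magnitude
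than $\A_{\rm lab}$ for all $\beta>0.45$. The number of events needed to
exclude a vanishing asymmetry scales as $1/\A^2$. At $\beta=0.9$ it drops by a
factor of about $3$ with $\A_{\rm dir}$, and $5$ with $\A_{\rm inv}$. For
$m_{\stau_1}=998$~GeV, the factors are about $11$ and $16$. Including the tau
decay, we find $|\A_\pi|=23\%$ and $|\A_\rho|=14\%$ for both masses, at any
boost.

\subsection{Impact of unresolved staus}

Table~\ref{tab} refers to $\stau_1$ decays. Since $D_{\rm dir}$ does not depend
on the stau mass or momentum, Eq.~(\ref{Ddir}) also holds for an incoherent
mixture of $\stau_1$ and $\stau_2$, with $\eta$ replaced by its rate weighted
mean. For nearly degenerate staus, the two contributions to this mean tend to
cancel~\cite{DKKM}. That cancellation is due to the couplings, and our choice
of axis does not remove it.

\section{Summary and conclusions}\label{sec:sum}

We have determined how much of the CP asymmetry in stau cascade decays can be
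recovered without the stau rest frame. The laboratory triple product can lose
all of it. The invariant axis always keeps at least $77\%$, and no observable
of a single decay chain can guarantee more. Using the slower of the two
kinematic solutions improves on the laboratory triple product for all masses
and all nonzero boosts.

These two results assume that the masses and the tau momentum are known and
that the near lepton is identified. The axis~(\ref{sdir}) needs none of this,
and keeps at least the fraction $3\pi/16$. It leads to explicit asymmetries of
the tau decay products. Acceptance cuts, backgrounds, resolution and radiative
corrections are not included in our bounds, and would have to be addressed in
an experimental study.

\appendix

\section{Momenta and spin vectors}\label{app:kin}

Let the tau move along the third axis, and let $e_0=(1,\mathbf 0)$. Up to a
multiple of $p_\tau$, we have $q=(q^0-q^3)[e_0+z(q)]$, with $z(q)$ read as a
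transverse four-vector. Three transverse vectors are linearly dependent, so
that
\begin{equation}
[q,p_1,p_\tau,s]=\frac{(q\cdot p_\tau)(p_1\cdot p_\tau)}{E_\tau}
\big\{[z_1-z(q)]\times\ph_\tau\big\}\cdot\mathbf s .
\label{eps}
\end{equation}
This holds in any frame, and gives Eq.~(\ref{sdir}) for $q=p_2$. From now on,
$z$ refers to the neutralino frame.

In the stau rest frame, $u\propto(1,\beta\hat{\mathbf u})$. Since the stau is a
scalar, $\hat{\mathbf u}$ is isotropic relative to any fixed configuration of
the decay products. The component $p_\stau^0-p_\stau^3$ equals $m_\stau$ in the
stau frame and $m_\chi$ in the neutralino frame. The boost between them thus
multiplies $z$ by $R$, and
\begin{equation}
z(u)=R\beta\,\frac{\hat u^1+i\hat u^2}{1-\beta\hat u^3}.
\end{equation}
The condition ${\rm Re}\,z(u)>h$ reads $\beta(R\hat u^1+h\hat u^3)>h$. The left
side is uniformly distributed between $\pm\beta\sqrt{R^2+h^2}$, which proves
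Eq.~(\ref{tail}).

For the far lepton we define
\begin{equation}
y=\frac{1+z_1\bar z_2}{\bar z_2-\bar z_1},\qquad
z_1-y=\frac{1+|z_1|^2}{|z_1-z_2|^2}\,(z_1-z_2).
\end{equation}
The map $z\mapsto(1+\bar z_1z)/(z-z_1)$ is a rotation of the sphere of
directions that takes $z_1$ to infinity. Hence $\bar y$ is the stereographic
coordinate of $\ell_2$ when $\ell_1$ defines the third axis. In the slepton
frame this coordinate has the density $f$, for every $z_1$. By the same
argument as for the stau, the boost to the neutralino frame multiplies it by
$r$. This proves Eq.~(\ref{yprop}).

Finally, let $n=(d,\nu^1,\nu^2,d)$. Then $n^2=-1$, $n\cdot p_\tau=0$, and
\begin{equation}
n\cdot q=(q^0-q^3)\,[d-\nu\cdot z(q)].
\end{equation}
Thus $n$ is also orthogonal to $p_1$ and $p_2$, and
$n\cdot p_\stau=m_\chi d$. It follows that $p_\parallel=p_\stau+m_\chi d\,n$,
and that the false solution is $p'_\stau=p_\stau+2m_\chi d\,n$. Their images
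are $d\nu$ and $2d\nu$. The laboratory energies of the two solutions differ by
\begin{equation}
u\cdot(p'_\stau-p_\stau)=2m_\chi d\,(u^0-u^3)\,[d-\nu\cdot z(u)].
\label{energy}
\end{equation}

\section{Phase space averages}\label{app:ps}

By Eq.~(\ref{yprop}), $\psi=\arg(1-xe^{i\alpha})$ with uniform $\alpha$. We
take $\psi$ modulo $\pi$, in $(-\pi/2,\pi/2)$. The line through the origin at
the angle $\psi$ meets the circle $1-xe^{i\alpha}$ at the signed distances
$\cos\psi\pm\Delta$, where $\Delta=(x^2-\sin^2\psi)^{1/2}$. At these points,
$|\dd\alpha/\dd\psi|=|\cos\psi\pm\Delta|/\Delta$. Adding both contributions,
we find the density $\max(\cos\psi,\Delta)/(\pi\Delta)$ for $\psi$. It equals
$1/\pi$ for $x\ge1$, and $\cos\psi/(\pi\Delta)$ for $x<1$. This is
Eq.~(\ref{psi}).

The probability of $|y|<x\zeta$ is $\zeta^2/(\zeta^2+r^2/x^2)$, so that
\begin{equation}
G(x)=\frac{16}\pi\int_0^\infty
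\frac{\zeta^4\,\dd\zeta}{(1+\zeta^2)^3(\zeta^2+r^2/x^2)} .
\end{equation}
Equation~(\ref{G}) follows by writing $\zeta^4=\zeta^2(1+\zeta^2)-\zeta^2$ and
differentiating
\begin{equation}
\int_0^\infty\frac{\zeta^2\,\dd\zeta}{(\zeta^2+A^2)(\zeta^2+C^2)}
=\frac{\pi}{2(A+C)}
\end{equation}
once and twice with respect to $A^2$.

At $r=1$, the points $z_1$ and $z_2$ are independent, each with density $f$.
We use coordinates adapted to the line through them,
$z_j=e^{i\varphi}(t_j+ih)$, with $0\le\varphi<\pi$ and real $h,t_j$. The
Jacobian is the familiar one of integral geometry~\cite{Santalo},
\begin{equation}
\dd^2z_1\,\dd^2z_2=|t_1-t_2|\,\dd\varphi\,\dd h\,\dd t_1\,\dd t_2 .
\end{equation}
With $t_j=\sqrt{1+h^2}\tan\alpha_j$ and $|\alpha_j|<\pi/2$, the probability
measure, integrated over $\varphi$, becomes
\begin{gather}
\frac{\dd h\,\dd\mu}{\pi(1+h^2)^{5/2}},\nonumber\\
\dd\mu=|\sin(\alpha_1-\alpha_2)|\cos\alpha_1\cos\alpha_2\,
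\dd\alpha_1\dd\alpha_2 .
\end{gather}
The component of $\ph_j$ along the line is $\sin2\alpha_j/\sqrt{1+h^2}$. We use
$\int\dd h\,(1+h^2)^{-3}=3\pi/8$ and
\begin{equation}
\int_{-\pi/2}^{\pi/2}|\sin(\alpha-\alpha')|\cos\alpha'\,\dd\alpha'
=\cos\alpha+\alpha\sin\alpha
\end{equation}
to obtain
\begin{align}
\langle|v||\cos\psi|\rangle&=\frac38\int|\sin2\alpha_1|\,\dd\mu\nonumber\\
&=\frac32\int_0^{\pi/2}\!\!\sin\alpha\cos^2\!\alpha\,
(\cos\alpha+\alpha\sin\alpha)\,\dd\alpha\nonumber\\
&=\frac38\Big(1+\frac{\pi^2}{16}\Big).
\label{I1}
\end{align}
Multiplication by $4/\pi$ gives $D_{\rm inv}(1)$.

We also need the mean modulus $J$ of the component of $(\ph_1-\ph_2)/2$ along
the line. With $\sigma=\alpha_1+\alpha_2$ and $\delta=\alpha_1-\alpha_2$,
\begin{align}
J&=\frac38\int|\sin\delta\cos\sigma|\,\dd\mu\nonumber\\
&=\frac38\int_0^\pi\!\dd\sigma\,|\cos\sigma|
\int_0^{\pi-\sigma}\!\dd\delta\,\sin^2\!\delta\,(\cos\sigma+\cos\delta).
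\end{align}
The inner integral is
$\frac12\cos\sigma\,(\pi-\sigma+\sin\sigma\cos\sigma)+\frac13\sin^3\sigma$.
Adding its values at $\sigma$ and $\pi-\sigma$, we get
\begin{align}
J&=\frac38\int_0^{\pi/2}\!\dd\sigma\,\cos\sigma
\Big[\Big(\frac\pi2-\sigma\Big)\cos\sigma\nonumber\\
&\qquad\qquad+\sin\sigma\cos^2\sigma+\frac23\sin^3\sigma\Big]\nonumber\\
&=\frac38\Big(\frac{\pi^2}{16}+\frac23\Big).
\label{I2}
\end{align}

\section{Limit of a heavy stau}\label{app:sharp}

We keep $m_\chi$, $m_\slep$ and $m_0$ fixed. Let $X$ denote the three scalar
products of $p_1$, $p_2$ and $p_\tau/(m_\stau^2-m_\chi^2)$. By
Eq.~(\ref{linear}), the solutions $p_\chi^{(j)}$ for these three vectors do not
depend on $m_\stau$. The same holds for their phase space weights
$w_j(X)\,\dd X$ and for their vectors $v_j(X)$, which we regard as transverse
four-vectors modulo $p_\tau$.

Almost every set of lepton momenta arises from a standard configuration with
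the same $X$ by a unique proper orthochronous Lorentz transformation
$\Lambda$. Let $U_j$ be the stau four-velocities in the standard
configuration, and let $W$ now be the normalized density of the stau
four-velocity with respect to $\dd^3U/U^0$. The product of $\dd^3U/U^0$ and the
uniform measure on the orientation of the decay is the Haar measure
$\dd\Lambda$, which is left and right invariant. The events therefore have the
measure $w_j(X)\,W(\Lambda U_j)\,\dd X\,\dd\Lambda$, with
$\int W(\Lambda U)\,\dd\Lambda=1$. The maximization of
Section~\ref{sub:opt} gives
\begin{equation}
\frac\pi4D_{\rm opt}=\int\dd X\,\dd\Lambda\,
\Big|\sum_jw_jv_jW(\Lambda U_j)\Big| .
\end{equation}
From the triangle inequality and $|v_j|\le1$ we obtain
\begin{gather}
0\le\frac\pi4D_{\rm opt}-\int\dd X\Big|\sum_jw_jv_j\Big|
\le\int\dd X\sum_jw_j\epsilon_j,\label{squeeze}\\
\epsilon_j=\int\dd\Lambda\,|W(\Lambda U_j)-W(\Lambda U_1)|\le2 .
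\end{gather}
By the invariance of $\dd\Lambda$, the quantity $\epsilon_j$ depends only on
\begin{equation}
U_1\cdot U_j=1-\frac{\big(p_\chi^{(1)}-p_\chi^{(j)}\big)^2}{2m_\stau^2},
\end{equation}
which tends to $1$ for $R\to\infty$. Translations are continuous in $L^1$, so
$\epsilon_j\to0$. By dominated convergence, the right side of
Eq.~(\ref{squeeze}) vanishes in this limit. The two mirror solutions have equal
weights, and the mean of their $v_j$ is the component of $v$ along the line.
Hence $\int\dd X|\sum_jw_jv_j|=\langle|v||\cos\psi|\rangle$, which proves
Eq.~(\ref{limit}).

If the near lepton is not identified, we order the leptons in $X$ by charge.
There are then up to four solutions, and each $v_j$ includes the sign of the
charge of its near lepton. Equation~(\ref{squeeze}) and its limit hold as
before. We now let $m_\chi-m_\slep=m_\slep-m_0\to0$. After a constant
rescaling of its entries,
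\begin{equation}
X=\big(1-c_{\tau1},\ \lambda(1-c_{\tau2}),\ \lambda(1-c_{12})\big)
\end{equation}
for $\ell_1=\ell^+$, and the first two entries are exchanged for
$\ell_1=\ell^-$. Here the $c_{jk}$ are the cosines of the opening angles and
$\lambda(c_{12})=E_2/E_1$, both in the neutralino frame. In the limit,
$\lambda\to1$ and $\lambda'\to0$ uniformly, and $\ell_2$ becomes isotropic. The
change of variables from $1-c_{jk}$ to $X$ then tends to the identity in $C^1$,
so the weighted densities converge in $L^1$. The two assignments acquire equal
weights, and the mean of the $v_j$ becomes the component of
$(\ph_{\ell^+}-\ph_{\ell^-})/2$ along the line. Thus
$D_{\rm opt}^{\rm no\ ID}\to4J/\pi$, and Eq.~(\ref{I2}) gives the upper bound
in Eq.~(\ref{noID}).

\section{Tau decay into two pions}\label{app:rho}

Let $N$ be the neutrino momentum and $K=p_{\pi^-}-p_{\pi^0}$. For equal pion
masses, the decay distribution of a $\tau^-$ with spin vector $s$ is
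proportional to~\cite{Tsai,BPWW}
\begin{equation}
(p_\tau-m_\tau s)\cdot H,\qquad H=2(K\cdot N)K-K^2N .
\end{equation}
We work in the two-pion rest frame, with the third axis along the flight
direction of the pair and the first along the spin axis. With
$Q=m_{\pi\pi}$, we have $N=k(1,\hat{\mathbf k})$ and
$p_\tau=(\mathcal E,k\hat{\mathbf k})$, where $k=(m_\tau^2-Q^2)/(2Q)$ and
$\mathcal E=Q+k$. Up to a constant,
$H=\big(1,\hat{\mathbf k}
-2(\hat{\mathbf K}\cdot\hat{\mathbf k})\hat{\mathbf K}\big)$.

For a fast tau, the laboratory four-velocity is proportional to
$l=(1,0,0,-1)$. With $c=\hat k^3$, the transverse spin vector is
\begin{equation}
s=(0,1,0,0)+\frac{k\hat k^1}{\mathcal E+kc}\,l ,
\end{equation}
and the sign of Eq.~(\ref{Orho}) is that of $\hat K^1\hat K^3$. Phase space is
flat in the energy fraction $Q/(\mathcal E+kc)$ of the pair, so $c$ has the
density $m_\tau^2/[2(\mathcal E+kc)^2]$. Averaging over the azimuth of
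$\hat{\mathbf k}$ gives
\begin{equation}
-s\cdot H\to\hat K^1\hat K^3\Big[-2c+\frac{k(1-c^2)}{\mathcal E+kc}\Big].
\end{equation}
The unpolarized and longitudinal terms are symmetric about the third axis, and
the other transverse term is proportional to $\hat K^2\hat K^3$. None of them
contributes to the asymmetry. After an integration by parts, the mean of the
bracket is
\begin{equation}
-3\langle c\rangle=3\,\frac{1-\kappa^2+2\kappa\ln\kappa}{(1-\kappa)^2}.
\end{equation}
We multiply by $m_\tau\langle|\hat K^1\hat K^3|\rangle=2m_\tau/(3\pi)$, and
divide by $\langle p_\tau\cdot H\rangle=(m_\tau^2+2Q^2)/(3Q)$. The result is
Eq.~(\ref{arho}).

\begin{thebibliography}{99}

\bibitem{HK}
H.~E.~Haber and G.~L.~Kane, Phys.\ Rept.\ {\bf 117}, 75 (1985).

\bibitem{EDM}
T.~S.~Roussy {\it et al.}, Science {\bf 381}, 46 (2023);
Y.~Li, S.~Profumo and M.~Ramsey-Musolf, JHEP {\bf 1008}, 062 (2010).

\bibitem{Bartl04}
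A.~Bartl, E.~Christova, K.~Hohenwarter-Sodek and T.~Kernreiter,
Phys.\ Rev.\ D {\bf 70}, 095007 (2004) [arXiv:hep-ph/0409060].

\bibitem{LPWY}
P.~Langacker, G.~Paz, L.-T.~Wang and I.~Yavin, arXiv:hep-ph/0702068.

\bibitem{DK}
F.~F.~Deppisch and O.~Kittel, JHEP {\bf 0909}, 110 (2009) [arXiv:0905.3088].

\bibitem{taupol}
A.~Bartl, T.~Kernreiter and O.~Kittel, Phys.\ Lett.\ B {\bf 578}, 341 (2004);
S.~Y.~Choi, M.~Drees, B.~Gaissmaier and J.~Song, arXiv:hep-ph/0310284;
H.~Dreiner, O.~Kittel and A.~Marold, arXiv:1001.4714.

\bibitem{DKKM}
H.~Dreiner, O.~Kittel, S.~Kulkarni and A.~Marold, ``Testing the CP-violating
MSSM in stau decays at the LHC and ILC,'' arXiv:1011.2449.

\bibitem{trilep}
S.~Bornhauser {\it et al.}, ``CP asymmetries in the supersymmetric trilepton
signal at the LHC,'' arXiv:1110.6131.

\bibitem{MRTW}
G.~Moortgat-Pick, K.~Rolbiecki, J.~Tattersall and P.~Wienemann,
JHEP {\bf 1001}, 004 (2010) [arXiv:0908.2631].

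\bibitem{MRT}
G.~Moortgat-Pick, K.~Rolbiecki and J.~Tattersall, arXiv:1008.2206.

\bibitem{opt}
D.~Atwood and A.~Soni, Phys.\ Rev.\ D {\bf 45}, 2405 (1992);
M.~Diehl and O.~Nachtmann, Z.\ Phys.\ C {\bf 62}, 397 (1994).

\bibitem{NN}
O.~Nachtmann and F.~Nagel, ``Optimal observables and phase-space
ambiguities,'' arXiv:hep-ph/0407224.

\bibitem{Ai}
T.~Ai, Q.~Bi, Y.~He, Z.~Li, J.~Liu and X.-P.~Wang, ``Collider spin tomography
with missing neutrinos,'' arXiv:2607.28346.

\bibitem{Tsai}
Y.-S.~Tsai, Phys.\ Rev.\ D {\bf 4}, 2821 (1971).

\bibitem{BB}
S.~Berge and W.~Bernreuther, Phys.\ Lett.\ B {\bf 671}, 470 (2009).

\bibitem{BPWW}
G.~R.~Bower, T.~Pierzcha{\l}a, Z.~Was and M.~Worek,
Phys.\ Lett.\ B {\bf 543}, 227 (2002).

\bibitem{Santalo}
L.~A.~Santal\'o, {\it Integral Geometry and Geometric Probability}
(Addison-Wesley, 1976).

\end{thebibliography}
\end{document}
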